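\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\su}{\mathsf u}
\newcommand{\cs}{\operatorname{cs}}

\title{Embedded eigenvalues and failure of Landau damping\\ for Maxwellian Bernstein--Greene--Kruskal waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional Vlasov--Poisson system for electrons in a fixed periodic ion background. We prove that Landau damping can fail at a BGK wave whose energy distribution has a negative derivative at every energy, and even at a Maxwellian. For every $k$ we construct single-well potentials of class $C^k$ for which the selfadjoint Vlasov--Amp\`ere operator has a nonzero eigenvalue embedded in its essential spectrum. The undamped mode is in resonance with infinitely many trapped and free orbits. There are such potentials arbitrarily $C^3$-close to the cosine potential. A second family of examples has a strictly monotone period function. For an open dense set of initial data the linearized electric field has no limit for large times. In the Maxwellian case the field of a nonlinear perturbation of size $\varepsilon$, even an analytic one, keeps oscillating with amplitude of order $\varepsilon$ up to times of order $1/\varepsilon$.
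\end{abstract}

\section{Introduction}

In the absence of collisions, the electrons of a plasma obey the Vlasov--Poisson system. Suppose that the ions are immobile, with a charge density $\rho_{\rm e}(x)$ on $\T=\R/2L\mathbb Z$. The phase-space density $f(t,x,v)$ of the electrons and the electric field $E(t,x)$ then satisfy
\begin{equation}\label{vp}
\partial_tf+v\partial_xf-E\partial_vf=0,\qquad \partial_xE=\rho_{\rm e}-\int_\R f\,dv,\qquad \int_\T E\,dx=0 .
\end{equation}
The Bernstein--Greene--Kruskal (BGK) waves \cite{BGK} are the steady states
\begin{equation}\label{bgk}
f_0=h(\cE),\qquad \cE=\tfrac12v^2+U(x),\qquad E_0=U',\qquad \rho_{\rm e}=U''+\int_\R f_0\,dv .
\end{equation}
Following \cite{D1,HM,W}, we regard the energy distribution $h$ and the potential energy $U$ as the data, and read off $\rho_{\rm e}$ from \eqref{bgk}. Throughout, $h'<0$ and $U$ has one well per period.

Put $m=-h'(\cE)$ and $D=v\partial_x-U'\partial_v$. Substituting $f=f_0+\varepsilon\sqrt m\,u$ and $E=E_0+\varepsilon F$ gives, to first order, the Vlasov--Amp\`ere system of \cite{D1,W},
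\begin{equation}\label{va}
i\partial_t\binom uF=\mathcal A\binom uF,\qquad
\mathcal A\binom uF=\binom{-iDu-iv\sqrt m\,F}{i\,\mathcal I\int_\R v\sqrt m\,u\,dv},
\end{equation}
together with the Gauss law
\begin{equation}\label{gauss}
\partial_xF=-\int_\R\sqrt m\,u\,dv .
\end{equation}
Here $\mathcal I$ subtracts the mean over $\T$. The operator $\mathcal A$ is selfadjoint. The periods of the free orbits take all positive values, and its essential spectrum is the real line \cite{HM,W}.

For constant $U$ the field decays, as Landau discovered \cite{La}. Every frequency is in resonance with some particles, and these absorb energy because $h'<0$. It is natural to expect the same of every BGK wave with $h'<0$, above all in thermal equilibrium. Weder \cite{W} proved that the field decays for data in the absolutely continuous subspace of $\mathcal A$. He also showed that the singular spectrum lies in a closed set of measure zero, but did not exclude singular spectrum away from the origin.

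We prove that the expectation is false. For each $k\ge3$, Theorem~\ref{main} gives waves with $U\in C^k$ for which \eqref{va}, \eqref{gauss} have a solution with
\[
F(t,x)=\phi'(x)\cos\omega t,\qquad \omega>0,\quad \phi'\not\equiv0 .
\]
The distribution $h$ can be prescribed, for instance as a Maxwellian, provided that the Debye length is large compared with the period. Only the potential is adjusted. It is arbitrarily $C^k$-close to a given reference potential that is quadratic near its extrema, and such reference potentials approximate the cosine potential in $C^3$. If $h$ is also changed slightly, keeping $h'<0$, we can ensure in addition that the period of the trapped orbits increases strictly with the energy. These waves satisfy all the hypotheses that \cite{W} places on the electrons. Hence, with immobile ions, absolute continuity in \cite[Theorem~10.1]{W} cannot be replaced by orthogonality to the kernel.

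In Theorem~\ref{lin} we deduce that the linearized field has no limit for an open dense set of data. In Theorem~\ref{nonlin} we show that, in the Maxwellian case, the oscillation survives in the nonlinear system \eqref{vp}. For an open dense set of profiles $g$, the solution with datum $f_0(1+\varepsilon g)$ satisfies
\[
\sup_{0\le s\le T}\|E(t+s)-E(t)\|_{L^\infty}\ge c\,\varepsilon,\qquad 0\le t\le c/\varepsilon,
\]
with $c>0$ and $T$ independent of $\varepsilon$. No estimate of the kind proved by Mouhot and Villani \cite{MV} for homogeneous states can therefore hold at these equilibria.

The difficulty is that an undamped potential $\phi$ must have a vanishing Fourier coefficient on every orbit that resonates with $\omega$. These orbits accumulate at the separatrix from both sides, so there are infinitely many conditions on a single function. We meet them by two mechanisms.

Near the elliptic point, two neighbouring energy shells that oscillate in opposite phase have a logarithmically large self-interaction. Using such pairs we build a resonator whose first multipole moments are arbitrary. It takes care of any finite number of conditions.

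Near the hyperbolic point the remaining conditions are asymptotically invariant under a dilation. We solve them by adding to $U$ one small bump at each scale. A fixed point argument joins the two constructions.

The waves obtained in this way are finely tuned, and we do not claim that they are typical. Their potentials are smooth except at the hyperbolic point. We do not treat $k=\infty$, analytic potentials or mobile ions.

The closest earlier results go in the opposite direction. Despr\'es \cite{D1} proved linear Landau damping for Boltzmannian waves when a scaling parameter is small, and constructed wave operators in \cite{D2}. Had\v zi\'c and Moreno \cite{HM} excluded nonzero embedded eigenvalues for a fixed distribution, a fixed potential with monotone period function, and a sufficiently small spatial period. Our examples lie in the same weak coupling regime, so they show that the threshold there depends on the wave in an essential way. The vanishing condition on resonant orbits is the starting point of \cite{HM} and of its gravitational predecessor \cite{HRSS}. Guo and Lin \cite{GL} constructed linearly stable waves with a constant ion background. For the Hamiltonian mean field model see \cite{FHR,FRS}.

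The undamped oscillations known to us avoid resonant absorption. They lie in a spectral gap, as in \cite{HRS}, or the distribution is modified at the resonant velocity, as in \cite{LZ}. To our knowledge the present examples are the first in which $h'\neq0$ on all the resonant orbits. The idea of designing a potential so as to produce an embedded eigenvalue goes back to von Neumann and Wigner \cite{NW}.

Section~\ref{s2} fixes notation and Section~\ref{s3} describes the waves. In Section~\ref{s4} the eigenvalue problem is reduced to a scalar equation. Sections~\ref{s5} and \ref{s6} deal with the hyperbolic and the elliptic point. The eigenvalues are constructed in Section~\ref{s7}, and Section~\ref{s8} draws the consequences for large times. Estimates on travel times are collected in the Appendix.

\section{Notations and definitions}\label{s2}

The operator $\mathcal A$ acts in $\mathcal H=L^2(\T\times\R)\oplus L^2_0(\T)$, where $L^2_0$ consists of the functions of mean zero. We write $e^{sD}$ for composition with the flow of $D$. This is a unitary group on $L^2(\T\times\R)$, and $-iD$ denotes its selfadjoint generator. Thus $\mathcal A$ is a bounded symmetric perturbation of $-iD\oplus0$.

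On $[0,L]$ we use the distance $z=L-x$ to the hyperbolic point. A prime on a function of $z$ is a derivative in $z$. The scalar product of $L^2(0,\infty)$ is $(\cdot,\cdot)$. The value of the constant $C$ may change from line to line, and $\alpha\simeq\beta$ means $C^{-1}\beta\le\alpha\le C\beta$.

\section{The BGK waves}\label{s3}

A standard sufficient condition for the period of the trapped orbits to increase strictly is
\begin{equation}\label{mono}
(U')^2-2UU''>0,\qquad\text{that is,}\qquad (\sqrt{U})''<0 ,
\end{equation}
where $\min U=0$. It is the condition on the electrons in \cite[Assumption~3.1(c)]{W}.

\begin{assumption}\label{ass}{\rm
\begin{enumerate}
\item[(a)] $h(\cE)=\delta\Theta\,\mathsf h(\cE/\Theta)$ with $\delta>0$ and $\Theta\ge1$. The profile $\mathsf h\in C^\infty([0,\infty))$ is fixed and positive, $\mathsf h'<0$, and $\mathsf h+|\mathsf h'|+|\mathsf h''|\le C(1+\cE)^{-2}$.
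\item[(b)] The reference potential $U_0\in C^\infty(\T)$ is even, $U_0(0)=0$, and $U_0'>0$ on $(0,L)$. For some $\omega,\kappa>0$ and $x_1\in(0,L)$, we have $U_0=\omega^2x^2/2$ on $[0,x_1]$ and $U_0=U_0(L)-\kappa^2z^2/2$ near $z=0$. Moreover, $U_0$ satisfies \eqref{mono} on $(x_1,L)$.
\end{enumerate}}
\end{assumption}

The small parameter will be $\sigma=\delta\sqrt\Theta$. For $\mathsf h(\cE)=e^{-\cE}$ the wave is a Maxwellian of temperature $\Theta$, and $\sigma$ is proportional to the inverse square of the Debye length. One may keep the density fixed and let $\Theta\to\infty$. If that density is large enough, then $\rho_{\rm e}>0$.

\begin{proposition}\label{dense}
Let $U_*\in C^\infty(\T)$ be even, with $U_*(0)=0$ and $U_*''(0)>0>U_*''(L)$. Suppose that $U_*'>0$ and \eqref{mono} hold on $(0,L)$. Then $U_*$ is a limit in $C^3$ of reference potentials. This applies to $U_*=1-\cos(\pi x/L)$.
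\end{proposition}

\begin{proof}
Let $s_*=\sqrt{2U_*}$ on $[0,L]$, and let $\chi_0$ be smooth, zero on $[0,1]$, positive on $(1,\infty)$ and equal to $1$ on $[2,\infty)$. Define $s$ by $s''=\chi_0(x/\eta)s_*''$, $s(0)=0$, and $s'=s_*'$ on $[2\eta,L]$. On $[0,2\eta]$ we have $s,s''=O(\eta)$ and $s'''=O(1)$. Beyond that interval $s-s_*$ is a constant of size $O(\eta^3)$. Hence $s^2/2\to U_*$ in $C^3$ as $\eta\to0$.

Next use a cutoff at scale $\eta'\ll\eta$ to replace $s^2/2$ near $z=0$ by its quadratic Taylor polynomial. Since $s^2/2$ is even in $z$, the change is $O(\eta')$ in $C^3$. It preserves monotonicity and \eqref{mono}.
\end{proof}

Rescaling $t,x,v,f$ replaces $\mathsf h$ by another fixed profile. We therefore assume in all proofs that
\[
\omega=1,\qquad U_0(L)=\tfrac12 .
\]
We label orbits by $a=2\cE$, or equivalently by $\lambda=a-1$, so that the separatrix is $\lambda=0$. We write $m=\delta\,\mathsf m(a)$. On bounded intervals, $1/\mathsf m$ and all derivatives of $\mathsf m$ are bounded uniformly in $\Theta\ge1$. Also
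\begin{equation}\label{tail}
\int_1^\infty m(a)\,a^{-1/2}\,da\le C\sigma,\qquad \delta\le\sigma .
\end{equation}

\section{The eigenvalue equation}\label{s4}

Let $U$ be even and increasing on $[0,L]$, with $U(0)=0$, $U(L)=1/2$ and nondegenerate extrema. On $[0,L]$ set
\[
\xi=\sqrt{1-2U}\simeq z,\qquad v=\sqrt{\xi^2+\lambda},\qquad t(x,\lambda)=\int_0^x\frac{dx'}{v}.
\]
Let $x(t)$, $0\le t\le\tau(\lambda)$, be the orbit that leaves $x=0$ with positive velocity. We follow it up to its turning point if $\lambda<0$, and up to $x=L$ if $\lambda>0$. Its period is $4\tau$ in the first case and $2\tau$ in the second. If $X$ is the inverse function of $\sqrt{2U}$, a trapped orbit is given by
\begin{equation}\label{angle}
x=X(\sqrt a\sin\alpha),\qquad t=\int_0^\alpha X'(\sqrt a\sin\alpha')\,d\alpha',\qquad 0\le\alpha\le\pi/2 .
\end{equation}

For a function $\phi$ on $[0,L]$ consider on each orbit the problem
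\begin{equation}\label{bvp}
\ddot y+y=\phi(x(t)),\qquad y(0)=0,\qquad \dot y(\tau)=0\ \ (\lambda<0),\qquad y(\tau)=0\ \ (\lambda>0).
\end{equation}
We write $\cs=\cos$ for $\lambda<0$ and $\cs=\sin$ for $\lambda>0$. The problem is uniquely solvable unless $\cs\tau=0$, in which case we call the orbit \emph{resonant}. We regard $y$ as a function of $(x,a)$.

\begin{proposition}\label{red}
Let $\phi\in W^{2,\infty}(0,L)$, with $\phi(0)=\phi(L)=0$ and $\phi\not\equiv0$. Suppose that $y$ solves \eqref{bvp} for almost every $a$, that $y$ and $\dot y$ are uniformly bounded, and that
\begin{equation}\label{poi}
\phi''(x)=\varrho(x):=\int_{2U(x)}^\infty m(a)\,\big(\phi(x)-y(x,a)\big)\,\frac{da}{v}.
\end{equation}
Then $\pm1$ are eigenvalues of $\mathcal A$, with eigenvectors that satisfy \eqref{gauss} and have $F=\phi'$.
\end{proposition}

\begin{proof}
Extend $\phi$ and $y$ to be odd and periodic in $x$, and $y$ to be even in $v$. By the boundary conditions, $y$ is a periodic $C^1$ solution of the differential equation along almost every complete orbit. Hence $w=y+iDy$ is bounded and
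\begin{equation}\label{weq}
(D+i)w=i\phi .
\end{equation}
Equation \eqref{poi} reads $\phi''=\int m(\phi-y)\,dv=\int mD^2y\,dv=\partial_x\int mv\,Dy\,dv$. Therefore
\begin{equation}\label{amp}
\mathcal I\int_\R mv\,Dy\,dv=\phi' .
\end{equation}
Put $u=\sqrt m\,(\bar w-\phi)$ and $F=\phi'$. By \eqref{weq}, $(D-i)u=-v\sqrt m\,F$, which is square integrable. Together with \eqref{amp} this says that $(u,F)$ lies in the domain of $\mathcal A$ and has eigenvalue $1$. The Gauss law is \eqref{poi}. The complex conjugate vector has eigenvalue $-1$.
\end{proof}

Let $X_0$ and $\tau_0$ be the functions $X$ and $\tau$ for $U_0$, and put $s_1=x_1$. Then $X_0(s)=s$ on $[0,s_1]$ and $X_0''>0$ on $(s_1,1)$. By \eqref{angle}, $\tau_0=\pi/2$ for $a\le s_1^2$ and $\tau_0'>0$ for $s_1^2<a<1$. For $a>1$ we have $\tau_0'<0$. We fix the following numbers.
\begin{itemize}
\item $s_1<s_2<s_3<1$, with $\tau_0<3\pi/4$ at $a=s_2^2$.
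\item $z_1>0$, such that $U_0$ is quadratic for $z\le2z_1$ and $X_0(s_3)<L-2z_1$.
\item $\lambda_*>0$, with $\tau_0(\lambda_*)=1/2$.
\end{itemize}
All the resonant orbits of the waves constructed below will have $\lambda$ in
\[
I=[s_2^2-1,\lambda_*].
\]

\section{The hyperbolic point}\label{s5}

Fix an odd integer $K\ge\max(k,5)$, and set $d=(K-1)/2$, $\gamma=1/\kappa$ and $q=e^{-\pi\kappa/2}$. For $U_0$, for $z\le z_1$ and for small $|\lambda|$, we have $t=t_0(\lambda)-\gamma\log(\xi+v)$ with $t_0$ smooth. Define the scales $r_n=r_0q^n$ by
\[
t_0(0)-\gamma\log r_n=n\pi/2 .
\]

\subsection{The dilation invariant problem}

For $\xi>0$ let
\[
\mathsf k_n(\xi,\lambda)=\frac{\sin\big(n\pi/2-\gamma\log(\xi+\sqrt{\xi^2+\lambda})\big)}{\sqrt{\xi^2+\lambda}}\quad\text{if }\xi^2+\lambda>0,
\]
and $\mathsf k_n=0$ otherwise. For $j\in\mathbb Z$ let
\[
\mathsf K_{n,j}(\xi)=q^{-Kj}\Big[\mathsf k_n(\xi,\lambda)-\sum_{i=0}^d\frac{\lambda^i}{i!}\,\partial_\lambda^i\mathsf k_n(\xi,0)\Big]_{\lambda=(-1)^{n+j}q^{2j}} .
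\]
These functions depend on $n$ only modulo $4$.

\begin{lemma}\label{model}
There are real $b_n\in C_0^\infty(0,\infty)$, with $b_{n+4}=b_n$ and $\int b_n=0$, such that
\[
\sum_{j\in\mathbb Z}\big|(b_n,\mathsf K_{n,j})-\delta_{j0}\big|\le\tfrac1{10}.
\]
\end{lemma}

\begin{proof}
Fix $n$. If $n+j$ is even, $\mathsf K_{n,j}$ extends holomorphically to $\operatorname{Re}\xi>0$ by means of principal branches. For $\operatorname{Re}\xi>0$, the function $\mathsf k_n$ is holomorphic in $\lambda$ on $|\lambda|\le|\xi|^2/2$, and bounded there by $C/|\xi|$. Cauchy's estimates as $j\to+\infty$, and direct inspection as $j\to-\infty$, give
\begin{equation}\label{kb}
|\mathsf K_{n,j}(\xi)|\le C_R\,q^{|j|}\qquad\text{for }R^{-1}\le|\xi|\le R\text{ and }|j|\ge j_R .
\end{equation}
Here $\xi>0$ if $n+j$ is odd, and $\operatorname{Re}\xi>0$ if $n+j$ is even.

Thus $b\mapsto((b,\mathsf K_{n,j}))_j$ maps the test functions of integral zero into $\ell^1(\mathbb Z)$. It suffices to show that its range is dense. Suppose that a bounded sequence $(\beta_j)$ annihilates the range. Then $\sum_j\beta_j\mathsf K_{n,j}$ is constant almost everywhere on $(0,\infty)$.

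Let $n+j$ be odd. As $\xi\downarrow q^j$, the numerator of $\mathsf k_n(\xi,-q^{2j})$ tends to $\sin((n+j)\pi/2)=\pm1$, so $\mathsf K_{n,j}$ is unbounded there. By \eqref{kb} the other terms have a bounded sum near $q^j$. Hence $\beta_j=0$.

The remaining sum is holomorphic in the right half-plane, and so it is constant there. Let $n+j$ be even and let $\xi\to iq^j$. The numerator of $\mathsf k_n(\xi,q^{2j})$ tends to $\pm i\sinh(\gamma\pi/2)\neq0$ and the denominator tends to zero. The other terms again have a bounded sum. Hence $\beta_j=0$ for every $j$.
\end{proof}

\subsection{The perturbed potentials}

We define a class $\cU$ of potentials, depending on a small $\epsilon_0>0$ and a large integer $n_0$. Let $p$ be smooth, even and supported in $(-s_3,s_3)$, with $\int p=0$ and $\|p\|_{C^{K+1}}\le\epsilon_0$. Let $U_p$ be the potential whose function $X$ is $X_0+\int_0^sp$. It equals $U_0$ on $[X_0(s_3),L]$.

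For a sequence $c=(c_n)_{n>n_0}$ with $|c_n|\le1$, define $W(z)$ by $W(0)=0$ and
\begin{equation}\label{W}
W'(z)=\kappa(1+\kappa^2)\sum_{n>n_0}c_n\,r_n^K\,b_n(\kappa z/r_n).
\end{equation}
Then $W$ is supported in $z\le Cr_{n_0}<z_1/2$, and $|W^{(j)}|\le C_jz^{K+1-j}$. The class $\cU$ consists of the potentials $U=U_p+W$, extended evenly and periodically.

In this section and in the Appendix, constants do not depend on $U\in\cU$, $\epsilon_0$ or $n_0$. The symbol $o(1)$ refers to $\epsilon_0\to0$, $n_0\to\infty$, uniformly in $U\in\cU$. In particular $\|U-U_0\|_{C^K}=o(1)$.

By Lemma~\ref{app}(a), the resonant orbits in $I$ form a sequence $\lambda_n$, $n\ge2$, with
\[
\tau(\lambda_n)=n\pi/2,\qquad (-1)^n\lambda_n\simeq r_n^2 .
\]
For a function $\psi$ on $[0,L]$ put
\[
S_\psi(\lambda)=\int_0^{\tau}\psi(x(t))\sin t\,dt=\int_{\xi^2+\lambda>0}\psi(x)\,\frac{\sin t(x,\lambda)}{v}\,dx .
\]
Suppose that a function $G$ on $I$ has the form $G=T+O(|\lambda|^{K/2})$ with $T=\sum_{j\le d}T_j\lambda^j$. We define its \emph{resonance data} by
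\[
\cN(G)=\Big(T_0,\dots,T_d;\ \big(r_n^{-K}(G-T)(\lambda_n)\big)_{n\ge2}\Big),
\]
and measure them in the supremum norm. We write such vectors as $(\beta,c)$, where $c$ collects the entries with $n>n_0$ and $\beta\in\R^{d+n_0}$ collects the others. Taylor's formula gives
\begin{equation}\label{N1}
\|\cN(G)\|\le C\|G\|_{C^{d+1}(I)} .
\end{equation}

\begin{proposition}\label{bumps}
If $\epsilon_0$ is small and $n_0$ is large, then for every $U\in\cU$
\[
\big\|\cN\big((1+\kappa^2)^{-1}S_{W'}\big)-(0,c)\big\|\le\tfrac12 .
\]
\end{proposition}

\begin{proof}
We have $(1+\kappa^2)^{-1}S_{W'}=\sum_{n>n_0}c_nr_n^KS_n$, where $S_n=S_\psi$ with $\psi=\kappa b_n(\kappa z/r_n)$. Let $T^n$ be the Taylor polynomial of $S_n$ of degree $d$ at $\lambda=0$. By Lemma~\ref{app}(b), $|S_n|\le C$ and the $j$th coefficient of $T^n$ is $O(r_n^{-2j})$. Moreover $|S_n-T^n|\le C(|\lambda|/r_n^2)^{d+1}$ when $|\lambda|/r_n^2$ is small.

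Since $K-2d=1$, the first $d+1$ resonance data are $O(r_{n_0})$. The datum with index $l\ge2$ is $\sum_{n>n_0}\Gamma_{ln}c_n$, where
\[
\Gamma_{ln}=(r_n/r_l)^K(S_n-T^n)(\lambda_l),\qquad |\Gamma_{ln}|\le Cq^{|l-n|}.
\]
Fix $j$ and rescale $\xi$ by $r_n$ and $\lambda$ by $r_n^2$. By \eqref{A1}, on the support of $b_n$ the time $t$ becomes $n\pi/2-\gamma\log(\xi+v)+o(1)$. The same holds for its derivatives in $\lambda$ at $\lambda=0$. Also $\lambda_{n+j}/r_n^2=(-1)^{n+j}q^{2j}+o(1)$. Since $(b_n,\mathsf k_n(\cdot,\lambda))$ is continuous in $\lambda$, it follows that
\[
\Gamma_{n+j,n}=(b_n,\mathsf K_{n,j})+o(1)\qquad\text{uniformly in }n>n_0 .
\]
We sum over the four classes of $n$ modulo $4$ and use the geometric bound for large $|j|$. Lemma~\ref{model} gives $\sum_{n>n_0}|\Gamma_{ln}-\delta_{ln}|\le\frac4{10}+o(1)$, uniformly in $l$.
\end{proof}

\subsection{The response of the electrons}

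Let $\mathcal B$ be the space of Lipschitz functions $\phi$ on $[0,L]$ with $\phi(L)=0$ for which there is an odd polynomial $Q(z)$, of degree at most $K-2$, such that
\[
\|\phi\|:=|Q|+\operatorname*{ess\,sup}z^{1-K}|(\phi-Q)'|<\infty .
\]
Here $|Q|$ is a fixed norm on polynomials, and $Q$ is determined by $\phi$. There is a unique polynomial $Y(z,\lambda)$, odd in $z$, with
\[
(\lambda+\kappa^2z^2)Y_{zz}+\kappa^2zY_z+Y=Q,
\]
because the left side sends $z^j$ to $(1+\kappa^2j^2)z^j+j(j-1)\lambda z^{j-2}$.

Let $\chi(z)$ be smooth, equal to $1$ on $[0,z_1]$ and supported in $[0,2z_1)$. Put $\hat Y=\chi Y$ for $\lambda\le\lambda_*$ and $\hat Y=0$ for $\lambda>\lambda_*$. At fixed $\lambda$ we have $D^2=v^2\partial_x^2-U'\partial_x$. Define
\[
\tilde\phi=\phi-(D^2+1)\hat Y,\qquad \Sigma[\phi](\lambda)=\int_0^\tau\tilde\phi(x(t),\lambda)\sin t\,dt .
\]
For $z\le z_1$ and $\lambda\le\lambda_*$,
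\begin{equation}\label{tphi}
\tilde\phi=\phi-Q+2WY_{zz}+W'Y_z .
\end{equation}
So, for $\lambda\le\lambda_*$, the function $\tilde\phi$ is a polynomial in $\lambda$ whose coefficients $\psi_i$ satisfy $|\psi_i^{(j)}|\le C\|\phi\|z^{K-j}$ for $j=0,1$. Lemma~\ref{app}(c) gives
\begin{equation}\label{N2}
\|\cN(\Sigma[\phi])\|\le C\|\phi\| .
\end{equation}

For any function $A(\lambda)$, the formula
\begin{equation}\label{y}
y=\hat Y+\int_t^\tau\tilde\phi(x(t'),\lambda)\sin(t'-t)\,dt'-A(\lambda)\cs(\tau-t)
\end{equation}
defines a solution of the differential equation in \eqref{bvp} that satisfies the condition at $t=\tau$. It satisfies $y(0)=0$ if and only if $A\cs\tau=\Sigma[\phi]$.

\begin{lemma}\label{ampl}
Suppose that $\cN(\Sigma[\phi])=0$ and let $A=\Sigma[\phi]/\cs\tau$. Then $|A|\le C_1\|\phi\|\,|\lambda|^{K/2}$ almost everywhere on $I$. If also $(\phi-Q)''=O(z^{K-2})$, then $A$ is locally Lipschitz on $I\setminus\{0\}$ and $A'=O(|\lambda|^{K/2-1})$.
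\end{lemma}

\begin{proof}
On each side of $\lambda=0$ use $\tau$ as the variable. By Lemma~\ref{app}(a), $|d\lambda/d\tau|\simeq|\lambda|$ and $|d^2\lambda/d\tau^2|\le C|\lambda|$. The polynomial part of $\Sigma=\Sigma[\phi]$ vanishes. Hence, by Lemma~\ref{app}(c), $\Sigma$ and $d\Sigma/d\tau$ are bounded by $C\|\phi\||\lambda|^{K/2}$. Under the second hypothesis also $d^2\Sigma/d\tau^2=O(|\lambda|^{K/2})$.

The function $\Sigma$ vanishes at every zero of $\cs\tau$ in $I$, and $\cs\tau$ is bounded away from zero at the ends of $I$. Dividing by $\cs\tau$, whose zeros are simple, costs one derivative.
\end{proof}

For $\phi=z$ we have $Y=z/(1+\kappa^2)$, and \eqref{tphi} gives
\begin{equation}\label{ramp}
\Sigma[z]=(1+\kappa^2)^{-1}S_{W'}+R_p\qquad\text{on }I .
\end{equation}
Here $R_p$ is the contribution of a fixed smooth function of $(x,\lambda)$ that vanishes for $z\le z_1$. It does not depend on $W$. It is smooth on $I$, and $R_p\to R_0$ in $C^{d+1}(I)$ as $\|p\|_{C^{K+1}}\to0$. To see this, use \eqref{angle} for $\lambda\le-\kappa^2z_1^2/4$, and the smoothness of $\sin t/v$ on $z\ge z_1$ for $\lambda\ge-\kappa^2z_1^2/2$.

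\section{The elliptic point}\label{s6}

For $a>0$ let $\su_a(x)=(a-x^2)_+^{1/2}$. In the potential $x^2/2$, the orbit $a$ is $x=\sqrt a\sin t$, and
\begin{equation}\label{harm}
\frac{\sin t}{v}=-\frac{\su_a'}{\sqrt a},\qquad S_\psi=\psi(0)+a^{-1/2}(\psi',\su_a).
\end{equation}
Expanding $\su_a$ in powers of $x^2/a$ gives, for $0<a'\le a$,
\begin{equation}\label{gram}
(\su_a,\su_{a'})=\sum_{i\ge1}\nu_i\,a^{3/2-i}a'^{\,i},\qquad
\nu_i=(-1)^{i-1}\binom{1/2}{i-1}\int_0^1x^{2i-2}\sqrt{1-x^2}\,dx .
\end{equation}
Thus $\nu_1=\pi/4$, and $-Ci^{-3}\le\nu_i<0$ for $i\ge2$.

A \emph{configuration} is a nonempty finite sum $\Phi=\sum_jg_j\su_{a_j}$ with distinct $a_j>0$ and real $g_j$. Its \emph{moments} are $\mu_i(\Phi)=\sum_jg_ja_j^i$, $i\ge1$. We call it \emph{positive} if
\[
g_j\,(\Phi,\su_{a_j})>0\qquad\text{for every }j .
\]
Positivity will allow us to realize $\Phi$ as the field of oscillating energy shells with $h'<0$.

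We shall use the following rescaling twice. Let $\Phi^*=\sum g_j^*\su_{a_j}$ be positive, with $\mu_1(\Phi^*)=\dots=\mu_N(\Phi^*)=0$. By Vandermonde's determinant it has at least $N+1$ terms, and there are vectors $g^{(l)}$, $1\le l\le N$, with $\sum_jg_j^{(l)}a_j^i=\delta_{il}$ for $1\le i\le N+1$. Given $\mu_1,\dots,\mu_N$ in a bounded set, and a real $\Lambda=\Lambda(\ell)$ with $|\Lambda|\ge\ell^{-N-3/4}$, put
\begin{equation}\label{resc}
\Phi_\ell=\sum_jg_j\,\su_{\ell a_j},\qquad g_j=\Lambda g_j^*+\sum_{l=1}^N\mu_l\,\ell^{-l}g_j^{(l)} .
\end{equation}
The first $N$ moments of $\Phi_\ell$ are $\mu_1,\dots,\mu_N$. The next one is $\Lambda\ell^{N+1}\mu_{N+1}(\Phi^*)$, and $|\mu_i(\Phi_\ell)|\le C^i|\Lambda|\ell^i$ for all $i$. As $\ell\to0$,
\[
g_j=\Lambda(g_j^*+o(1)),\qquad (\Phi_\ell,\su_{\ell a_j})=\Lambda\ell^{3/2}\big((\Phi^*,\su_{a_j})+o(1)\big).
\]
A fixed bounded function $\Phi^\flat$ has $(\Phi^\flat,\su_{\ell a_j})=O(\ell)$. Hence, for small $\ell$,
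\begin{equation}\label{robust}
g_j\,(\Phi_\ell+\Phi^\flat,\su_{\ell a_j})>0\qquad\text{for every }j .
\end{equation}

\begin{lemma}\label{conf}
For every $N\ge0$ there is a positive configuration whose first $N$ moments vanish.
\end{lemma}

\begin{proof}
For $N=0$ take $\su_1$. Let $\Phi^*$ have the property for $N$. We may assume that $\mu_{N+1}(\Phi^*)\neq0$.

For small $\eta>0$ let $\mathsf d=(\su_1-\su_{1-\eta})/\eta$ and $i_\eta=(1-(1-\eta)^i)/\eta$. Then $i_\eta\to i$ as $\eta\to0$, and $0<i_\eta\le i$. By \eqref{gram}, $(\su_1,\mathsf d)=\sum\nu_ii_\eta$ stays bounded. On the other hand $\mathsf d\to\frac12(1-x^2)^{-1/2}$ on $(0,1)$, and this limit is not square integrable. By Fatou's lemma,
\begin{equation}\label{selfen}
(\mathsf d,\mathsf d)\to\infty\qquad\text{as }\eta\to0 .
\end{equation}

Define $B$ by $\sum_{i\ge N+2}\nu_i(B+i_\eta)=\eta$. All these $\nu_i$ are negative, so $B$ tends to a finite limit that is at most $-(N+2)$. The pair $\Phi^\flat=B\su_1+\mathsf d$ has moments $B+i_\eta$. Put $\mu_i=-(B+i_\eta)$ for $i\le N+1$. Then $\mu_{N+1}\ge1/2$ for small $\eta$. Let
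\[
\mathsf f(a)=(\Phi^\flat,\su_a)+\sum_{i=1}^{N+1}\nu_i\mu_i\,a^{3/2-i}.
\]
By \eqref{gram} and the choice of $B$, we have $\mathsf f(1)=\eta$. Moreover $\mathsf f(1)-\mathsf f(1-\eta)=\eta\big((\mathsf d,\mathsf d)+O(1)\big)$. By \eqref{selfen} we can fix $\eta$ so that
\[
\mathsf f(1)>0>\mathsf f(1-\eta),\qquad B+1/\eta>0 .
\]
Thus the values of $\mathsf f$ at $1$ and $1-\eta$ have the signs of the coefficients $B+1/\eta$ and $-1/\eta$ of $\su_1$ and $\su_{1-\eta}$ in $\Phi^\flat$.

Now form \eqref{resc} with $\Lambda=\ell^{-N-1}\mu_{N+1}/\mu_{N+1}(\Phi^*)$. The first $N+1$ moments of $\Phi_\ell+\Phi^\flat$ vanish. For $a=1$ and $a=1-\eta$, \eqref{gram} gives $(\Phi_\ell+\Phi^\flat,\su_a)=\mathsf f(a)+O(\ell)$. Together with \eqref{robust}, this shows that $\Phi_\ell+\Phi^\flat$ is positive for small $\ell$.
\end{proof}

\begin{proposition}\label{core}
Let $G_\beta\in C^{d+1}(I)$ depend affinely on $\beta$ in a finite-dimensional compact cube, and let $\eta>0$. There are distinct numbers $a_j\in(0,s_1^2/4)$ and affine functions $g_j(\beta)$ such that
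\[
\phi_\beta(x)=\sum_jg_j(\beta)\int_0^x\su_{a_j}\,dx'-x
\]
has the following properties for every $\beta$.
\begin{enumerate}
\item[\rm(a)] $\phi_\beta(0)=0$, and $\phi_\beta=z$ for $x\ge s_1/2$.
\item[\rm(b)] $g_j(\beta)\,(\phi_\beta',\su_{a_j})>0$ for every $j$.
\item[\rm(c)] For the potential $U_0$, $\|S_{\phi_\beta-z}-G_\beta\|_{C^{d+1}(I)}\le\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Polynomials in $1/a$ without constant term are dense in $C^{d+1}(I)$. So there are $N$ and affine functions $\mu_2(\beta),\dots,\mu_N(\beta)$ such that $\sum_{i=2}^N\nu_i\mu_i(\beta)a^{1-i}$ is within $\eta/2$ of $G_\beta$. Put $\mu_1=4L/\pi$. Take $\Phi^*$ from Lemma~\ref{conf}, form \eqref{resc} with $\Lambda=\ell^{-N-3/4}$, and let $\phi_\beta=\int_0^x\Phi_\ell-x$.

Since $\int_0^\infty\Phi_\ell=\pi\mu_1/4=L$, (a) holds for small $\ell$. Property (b) is \eqref{robust} with $\Phi^\flat=-1$. The function $\phi_\beta-z$ is supported where $U_0=x^2/2$, and it equals $-L$ at the origin. By \eqref{harm} and \eqref{gram},
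\[
S_{\phi_\beta-z}=-L+a^{-1/2}(\Phi_\ell,\su_a)=\sum_{i\ge2}\nu_i\,\mu_i(\Phi_\ell)\,a^{1-i}\qquad\text{on }I .
\]
The terms with $i>N$ contribute $O(\ell^{1/4})$ in $C^{d+1}(I)$. This proves (c).
\end{proof}

\section{The embedded eigenvalues}\label{s7}

\begin{theorem}\label{main}
Let $\mathsf h$ and $U_0$ satisfy Assumption~\ref{ass}, and let $k\ge3$ and $\epsilon>0$. There is $\sigma_0>0$ such that the following holds whenever $\delta>0$, $\Theta\ge1$ and $\delta\sqrt\Theta\le\sigma_0$.
\begin{enumerate}
\item[\rm(a)] There is an even potential $U\in C^k(\T)$ with $\|U-U_0\|_{C^k}<\epsilon$ such that $\pm\omega$ are eigenvalues of the operator $\mathcal A$ of the wave $(h,U)$. The potential is increasing on $[0,L]$, has nondegenerate extrema, and is smooth except at $x=L$.
\item[\rm(b)] There are a potential $U$ as in {\rm(a)} that satisfies \eqref{mono} on $(0,L)$, and a smooth distribution $\tilde h$, such that $\pm\omega$ are eigenvalues of the operator $\mathcal A$ of the wave $(\tilde h,U)$. Here $\tilde h'\le h'<0$, $\|\tilde h-h\|_{C^k}<\epsilon$, and $\tilde h=h$ for $\cE\ge U(L)$.
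\end{enumerate}
In both cases there are eigenvectors that satisfy the Gauss law and have a nonzero electric field.
\end{theorem}

\begin{proof}
Fix $\epsilon_0$ and $n_0$ so that the results of Section~\ref{s5} hold, and so that $\|U-U_0\|_{C^k}<\epsilon$ and $|\tau-\tau_0|\le1/4$ on $I\setminus\{0\}$ for all $U\in\cU$. We also require that \eqref{mono} hold on $[X_0(s_3),L]$ for all $U\in\cU$. This is possible because $W$ is small in $C^2$. Let $C_0$ bound the constants in \eqref{N1} and \eqref{N2}.

\smallskip
\emph{Step 1. The resonator.} Let $\chi_0$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Let $G^1,\dots,G^{d+n_0}$ be the monomials $\lambda^j$, $0\le j\le d$, followed by the functions
\[
r_n^K\,\chi_0\big(\tau_0(\lambda)-n\pi/2\big)\,\mathbf 1_{(-1)^n\lambda>0},\qquad 2\le n\le n_0 .
\]
They are smooth on $I$, and $\cN(\sum\beta_iG^i)=(\beta,0)$ for every $U\in\cU$. Apply Proposition~\ref{core} to
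\[
G_\beta=-R_0+\sum_i\beta_iG^i,\qquad \beta\in[-1,1]^{d+n_0},
\]
with accuracy $1/(6C_0)$. This gives $a_j$, $g_j(\beta)$ and $\phi_\beta$.

For $0<\eta\le1/(6C_0)$, let $\mathcal C$ be the set of triples $(\beta,c,\psi)$ with
\[
|\beta_i|\le1,\qquad |c_n|\le1,\qquad \psi\in\mathcal B,\quad \psi(0)=0,\quad \|\psi\|\le\eta .
\]
We use the product topology for $(\beta,c)$ and uniform convergence for $\psi$. Then $\mathcal C$ is convex and compact, and the polynomial $Q$ of $\psi$ depends continuously on $\psi$. To each triple we associate
\[
\phi=\phi_\beta+\psi,\qquad \Psi(a)=a^{-1}(\phi',\su_a)\quad(0<a\le s_1^2).
\]
By Proposition~\ref{core}(b) we can fix $\eta$ so small that $g_j\Psi$ has a positive lower bound on a fixed neighbourhood of $a_j$, uniformly on $\mathcal C$. We also require $|\psi'(L)|\le1/2$, so that $\phi\not\equiv0$.

\smallskip
\emph{Step 2. The wave associated with a triple.} Let $\chi_j\ge0$ be smooth functions of $a$, of integral one, with disjoint supports within a small distance $\eta_1$ of $a_j$. Let $M$ be large, and put
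\[
V(a)=\sum_j\frac{g_j\,\chi_j(a)}{\int\chi_j\Psi\,da'}\ \ge0,\qquad \theta_0(a)=M(1+a).
\]
Define $m$ and $\theta>0$ by
\[
\text{(a)}\quad m=\delta\mathsf m,\quad \theta=\Big(\frac1{\theta_0}+\frac V{\mathsf m}\Big)^{-1};\qquad\qquad
\text{(b)}\quad m=\delta(\mathsf m+\theta_0V),\quad \theta=\theta_0 .
\]
In both cases
\begin{equation}\label{design}
\frac{m}{\delta\theta}=\frac{\mathsf m}{\theta_0}+V .
\end{equation}
Abel's inversion formula shows that the smooth even function
\[
\mathsf p(s)=\frac2\pi\frac d{ds}\Big(s\int_0^{\pi/2}\theta(s^2\sin^2\alpha)\sin\alpha\,d\alpha\Big)
\]
satisfies $\int_0^{\pi/2}\mathsf p(\sqrt a\sin\alpha)\,d\alpha=\theta(a)$. Multiply $\delta\mathsf p$ by a fixed even cutoff that equals $1$ on $[-s_2,s_2]$ and is supported in $(-s_3,s_3)$. Then subtract a multiple of a fixed even bump supported in $s_2<|s|<s_3$, so that the integral is zero. Call the result $p$.

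For fixed $M$ and $\chi_j$ we have $\|p\|_{C^{K+1}}\le C\delta$, uniformly on $\mathcal C$ and in $\Theta$. Hence $U=U_p+W\in\cU$ for small $\sigma$, where $W$ is given by \eqref{W}. By \eqref{angle},
\begin{equation}\label{tauc}
\tau=\tau_0+\delta\theta\in(\pi/2,\pi)\qquad\text{for }a\le s_2^2 .
\end{equation}

\smallskip
\emph{Step 3. The map.} Put
\[
(\hat\beta,\hat c)=(\beta,c)-\cN(\Sigma[\phi]).
\]
By \eqref{ramp}, on $I$,
\[
\Sigma[\phi]=(1+\kappa^2)^{-1}S_{W'}+\big(R_p+S_{\phi_\beta-z}\big)+\Sigma[\psi].
\]
As $\sigma\to0$, the term in parentheses converges in $C^{d+1}(I)$ to its value for $U_0$, uniformly on $\mathcal C$. That value is within $1/(6C_0)$ of $\sum\beta_iG^i$. Proposition~\ref{bumps}, \eqref{N1} and \eqref{N2} therefore give, for small $\sigma$,
\[
\|(\hat\beta,\hat c)\|\le\tfrac12+\tfrac16+\tfrac16+\tfrac16=1 .
\]

Let $C_*=C_1\sup_{\mathcal C}\|\phi\|$, with $C_1$ from Lemma~\ref{ampl}. For $\lambda\notin I$ there is no resonance, and we set $A=\Sigma[\phi]/\cs\tau$. For nonresonant $\lambda\in I$, let $A$ be the point of the interval $[-C_*|\lambda|^{K/2},C_*|\lambda|^{K/2}]$ nearest to $\Sigma[\phi]/\cs\tau$. Define $y$ by \eqref{y} and $\varrho$ by the integral in \eqref{poi}. Finally, let $\hat\psi$ solve
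\[
\hat\psi''=\varrho-\phi_\beta'',\qquad \hat\psi(0)=\hat\psi(L)=0 .
\]

\smallskip
\emph{Step 4. The bound $\|\hat\psi\|\le\eta$.} For an integrable function $\varrho_1$ on $(0,L)$ let
\[
\|\varrho_1\|_*=\|\varrho_1\|_{L^1}+|P|+\operatorname*{ess\,sup}_{z\le z_1/2}z^{2-K}|\varrho_1-P|,
\]
where $P$ is the odd polynomial of degree at most $K-4$, if there is one, that makes this finite. Integrating twice gives $\|\hat\psi\|\le C\|\varrho-\phi_\beta''\|_*$. We split $\varrho$ into five parts according to \eqref{y}. In the first four the constants may depend on all the choices made so far, but not on $\delta$, $\Theta$ or the point of $\mathcal C$.

(i) \emph{The term $\phi-\hat Y$, for $\lambda\le\lambda_*$.} Its contribution is $O(\delta)$ uniformly in $x$. For $z\le z_1$ it equals
\[
2\delta\int_0^{\sqrt{\lambda_*+\xi^2}}\mathsf m(1+v^2-\xi^2)\,\big(\phi-Y(z,v^2-\xi^2)\big)\,dv .
\]
Replacing $\phi$ by $Q$ and $\xi^2$ by $\kappa^2z^2$ causes an error $O(\delta z^K)$. What remains is a smooth odd function of $z$ whose derivatives are $O(\delta)$.

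(ii) \emph{The integral in \eqref{y}, for $\lambda\le\lambda_*$.} It is $O(z^K)$ by Lemma~\ref{app}(b), so it contributes $O(\delta z^K)$.

(iii) \emph{The term with $A$, for $\lambda\in I$.} Its $L^1$ norm is at most $\int_Im|A|\tau\,d\lambda\le C\delta$. Let $z\le z_1/2$. The range $-\xi^2<\lambda<0$ contributes $O(\delta z^{K+1})$. For $\lambda>0$, \eqref{A2} gives
\[
\frac{\sin(\tau-t)}{v}=\lambda^{-1/2}\big(\Xi(z/\sqrt\lambda)+O(z^{K-1})\big),\qquad
\Xi(\zeta)=\frac{\sin(\gamma\operatorname{arcsinh}\kappa\zeta)}{\sqrt{1+\kappa^2\zeta^2}} .
\]
The function $\Xi$ is odd and has bounded derivatives. Since $|A|\le C_*\lambda^{K/2}$, the integral $\int_0^{\lambda_*}mA\lambda^{-1/2}\Xi(z/\sqrt\lambda)\,d\lambda$ is an odd function of $z$ with $C^K$ norm $O(\delta)$.

(iv) \emph{The range $\lambda>\lambda_*$.} Here $\tau<1$, $\Sigma[\phi]=O(\tau^2)$ and $A=O(\tau)$, so $y$ and $\dot y$ are bounded. For $z\le z_1$,
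\[
(\lambda+\kappa^2z^2-2W)\,y_{zz}+(\kappa^2z-W')\,y_z+y=\phi,\qquad y|_{z=0}=0,\qquad \big|y_z|_{z=0}\big|\le C .
\]
Up to $O(z^K)$, the function $y$ agrees with the solution that has the same Cauchy data, with $W$ replaced by $0$ and $\phi$ by $Q$. That solution is odd in $z$, and its derivatives are bounded uniformly in $\lambda$. Also $1/v=(\lambda+\kappa^2z^2)^{-1/2}(1+O(z^{K+1}))$. By \eqref{tail}, this part has norm $O(\sigma)$.

Thus the parts (i)--(iv) have $\|\cdot\|_*\le C\sigma$.

(v) \emph{The term with $A$, for $a\le s_2^2$.} Its contribution
\[
\varrho_{\rm c}=\int_{2U(x)<a\le s_2^2}mA\,\frac{\cos(\tau-t)}{v}\,da
\]
vanishes near $z=0$, and so does $\phi_\beta''$. Hence only the $L^1$ norm matters. By \eqref{design} and \eqref{tauc},
\[
mA=-\Big(\frac{\mathsf m}{\theta_0}+V\Big)\,\Sigma[\phi]\,\frac{\delta\theta}{\sin(\tau-\pi/2)} .
\]
The last factor lies in $(0,\pi/2]$. The term $\mathsf m/\theta_0$ therefore contributes at most $C/M$ in $L^1$, with $C$ independent of $M$ and $\eta_1$.

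On the support of $V$ we have $\tau_0=\pi/2$. There, as $\sigma\to0$, the last factor tends to $1$. By \eqref{angle} and \eqref{harm}, also $\Sigma[\phi]\to\sqrt a\,\Psi$, and $\cos(\tau-t)/v\to-\su_a'/\sqrt a$ in $L^1(dx)$. These limits are uniform in $a$, in $\Theta$ and on $\mathcal C$. So the term $V$ contributes, in the limit,
\[
\int V\Psi\,\su_a'\,da=\sum_jg_j\int\frac{\chi_j\Psi}{\int\chi_j\Psi\,da'}\,\su_a'\,da .
\]
Each quotient is a probability density supported within $\eta_1$ of $a_j$, and $a\mapsto\su_a'$ is continuous in $L^1$. As $\eta_1\to0$, the sum therefore tends to $\sum g_j\su_{a_j}'=\phi_\beta''$ in $L^1$, uniformly on $\mathcal C$.

We choose $M$ large and $\eta_1$ small, and after that $\sigma_0$ small. Then $\|\hat\psi\|\le\eta$.

\smallskip
\emph{Step 5. The fixed point.} We have shown that $(\beta,c,\psi)\mapsto(\hat\beta,\hat c,\hat\psi)$ maps $\mathcal C$ into itself. We check that it is continuous. The coefficients of $V$ are continuous on $\mathcal C$, since $\Psi=-a^{-1}\int\phi\,\su_a'\,dx$. Hence $U$ depends continuously on the triple in $C^K$. So do each $\lambda_n$ and each orbit off the separatrix. By dominated convergence, each resonance datum is continuous.

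Let $\mathsf G$ be the Dirichlet Green function of $d^2/dx^2$ on $(0,L)$. Then
\[
(\phi_\beta+\hat\psi)(x)=\int_0^\infty m(a)\int_0^{\tau}\mathsf G(x,x(t))\,(\phi-y)\,dt\,da .
\]
For fixed $\delta$ the function $y$ is bounded uniformly on $\mathcal C$, and $\tau$ has only a logarithmic singularity. Along a convergent sequence of triples the inner integral converges for almost every $a$. So $\hat\psi$ converges pointwise, and therefore uniformly, because these functions have a common Lipschitz constant.

By the Schauder--Tychonoff theorem the map has a fixed point. There $\cN(\Sigma[\phi])=0$. By Lemma~\ref{ampl} the truncation in the definition of $A$ is inactive, and so $y$ solves \eqref{bvp} for almost every $a$. The functions $y$, $\dot y$ and $\varrho$ are bounded, and $\phi''=\varrho$. Proposition~\ref{red} now gives the eigenvectors.

In case (b), let $\tilde h(\cE)=h(\cE)+\delta\int_\cE^\infty(\theta_0V)(2\cE')\,d\cE'$. It has the stated properties for small $\sigma_0$. Moreover $\mathsf p=\frac{2M}\pi(1+2s^2)$, so $X''=X_0''+p'>0$ on $(0,s_2]$. The same inequality holds on $[s_2,s_3]$ for small $\delta$, because $X_0''$ has a positive lower bound there. Together with the choice of $n_0$, this gives \eqref{mono} on $(0,L)$.
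\end{proof}

In case (a) the period function is not monotone near the bottom of the well. For the nonlinear problem we need some regularity of the eigenvector.

\begin{proposition}\label{lip}
The function $w=y+iDy$ constructed above is bounded and Lipschitz on $\T\times\R$.
\end{proposition}

\begin{proof}
For $a\le s_2^2$ and for $\lambda\ge\lambda_*$, the period $\mathsf T$ lies in a compact subset of $(2\pi,4\pi)$ and in $(0,2)$, respectively, and $|\nabla\mathsf T|\le C\mathsf T$. The claim in these regions follows from the formula
\[
w=i(1-e^{-i\mathsf T})^{-1}\int_0^{\mathsf T}e^{-is}e^{-sD}\phi\,ds,
\]
which is a consequence of \eqref{weq}.

Let $\lambda\in I\setminus\{0\}$. By symmetry we may take $0\le t\le\tau$. It suffices to consider $\tilde w=w-\hat Y-iD\hat Y$. By \eqref{y},
\[
\tilde w=e^{i(\tau-t)}\alpha_0A-i\int_t^\tau e^{i(t'-t)}\tilde\phi(x(t'),\lambda)\,dt',
\]
where $\alpha_0=-1$ for $\lambda<0$ and $\alpha_0=i$ for $\lambda>0$. Step 4 gives $(\phi-Q)''=O(z^{K-2})$, so both bounds of Lemma~\ref{ampl} hold.

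Put $\mathsf r=\xi+v$, and let $J$ be the derivative of $(x,v)$ in $\lambda$ at fixed $t$. Where $\xi^2\ge2|\lambda|$, Lemma~\ref{app}(b) gives
\[
\partial_\lambda x=-v\,\partial_\lambda t=O(1/\xi),\qquad \partial_\lambda v=(\tfrac12-U'\partial_\lambda x)/v=O(1/\xi).
\]
The rest of the orbit takes a bounded time, and there $\mathsf r\simeq|\lambda|^{1/2}$. The variational equation therefore gives $|J|\le C/\mathsf r$ on the whole orbit.

From the formula for $\tilde w$, Lemma~\ref{ampl} and Lemma~\ref{app}, we obtain $|\partial_t\tilde w|\le C\mathsf r^K$ and $|\partial_\lambda\tilde w|\le C$. The map $(t,\lambda)\mapsto(x,v)$ has constant Jacobian, and its columns are $J$ and a vector of length $O(\mathsf r)$. Hence $|\nabla\tilde w|\le C$. Finally, $\tilde w$ has the same limit on both sides of the separatrix. It is also continuous across the lines of symmetry, by the boundary conditions in \eqref{bvp}.
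\end{proof}

\section{Large time behaviour and failure of Landau damping}\label{s8}

For the waves of Theorem~\ref{main}, the orbits whose period is a multiple of $2\pi$ form a set of measure zero, by \eqref{tauc} and Lemma~\ref{app}(a). Hence
\begin{equation}\label{noeig}
\pm i\ \text{ are not eigenvalues of }D .
\end{equation}

\begin{theorem}\label{lin}
Consider one of the waves of Theorem~\ref{main}. Let $(u(t),F(t))$ solve \eqref{va}, with an initial datum that is not orthogonal to $\operatorname{Ker}(\mathcal A-\omega)$. Then $T^{-1}\int_0^Te^{i\omega t}F(t)\,dt$ converges in $L^2(\T)$ to a nonzero limit as $T\to\infty$. In particular, $F(t)$ has no weak limit. Such data are open and dense among those that satisfy \eqref{gauss} and are orthogonal to $\operatorname{Ker}\mathcal A$.
\end{theorem}

\begin{proof}
By the mean ergodic theorem, the limit is the field component of the projection $(u_1,F_1)\neq0$ of the datum onto $\operatorname{Ker}(\mathcal A-1)$. If $F_1=0$, then $Du_1=iu_1$, which contradicts \eqref{noeig}. If $F(t)$ had a weak limit, the averages would tend weakly to zero.

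The eigenvector of Theorem~\ref{main} satisfies \eqref{gauss} and is orthogonal to $\operatorname{Ker}\mathcal A$. So the excluded data form a proper closed subspace of the space in question.
\end{proof}

\begin{theorem}\label{nonlin}
Let $f_0$ be a Maxwellian wave given by Theorem~\ref{main}{\rm(a)}, with $\mathsf h(\cE)=e^{-\cE}$. Let $g\in C^1(\T\times\R)$ be real and bounded, with bounded derivatives, and suppose that
\begin{equation}\label{gcond}
\iint f_0\,g\,dx\,dv=0,\qquad \iint f_0\,g\,w\,dx\,dv\neq0 .
\end{equation}
There are $c,T,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, the solution of \eqref{vp} with $f(0)=f_0(1+\varepsilon g)$ satisfies
\[
\sup_{0\le s\le T}\|E(t+s)-E(t)\|_{L^\infty(\T)}\ge c\,\varepsilon\qquad\text{for all }0\le t\le c/\varepsilon .
\]
\end{theorem}

By parity $\iint f_0w=0$, and $w\not\equiv0$. So the second condition in \eqref{gcond} is open and dense among the $g$ that satisfy the first. Since the Fourier transform of $f_0w$ is not zero, \eqref{gcond} holds for some real analytic $g$.

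\begin{proof}
In one dimension the field is bounded by the total charge, and \eqref{vp} has a global classical solution; see \cite{Io}. It decays rapidly in $v$ on bounded time intervals. Let $F=E-E_0$. Conservation of mass, energy and entropy shows that
\[
\Theta\iint f\log(f/f_0)\,dx\,dv+\tfrac12\|F\|_{L^2}^2
\]
is constant, and hence $O(\varepsilon^2)$. The relative entropy dominates the square of the Hellinger distance. Therefore, for all times,
\begin{equation}\label{lyap}
\|\sqrt f-\sqrt{f_0}\|_{L^2}+\|f-f_0\|_{L^1}+\|F\|_{L^\infty}\le C\varepsilon .
\end{equation}

Let $Z(t)=\iint(f-f_0)w$. By Proposition~\ref{lip},
\[
\dot Z=\iint(f-f_0)Dw-\iint Ff_0\,\partial_vw-\iint F(f-f_0)\,\partial_vw .
\]
By \eqref{weq} and the Gauss law, the first term equals $-iZ+i\int F\phi'$. By \eqref{amp}, $\iint Ff_0\,\partial_vw=\iint Fmvw=i\int F\phi'$. The last term is $O(\varepsilon^2)$ by \eqref{lyap}. Thus
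\begin{equation}\label{Z}
|\dot Z+iZ|\le C\varepsilon^2,\qquad |Z(t)|\ge\varepsilon\Big|\iint f_0gw\Big|-C\varepsilon^2t .
\end{equation}

Let $T\in2\pi\mathbb N$, $w_s=e^{sD}w$, and $\Delta=\sup_{0\le s\le T}\|F(t+s)-F(t)\|_{L^\infty}$. For $0\le s\le T$, Duhamel's formula gives
\[
Z(t+s)=\iint(f(t)-f_0)\,w_s-\int_0^s\!\iint F(t+s')\,f(t+s')\,\partial_vw_{s-s'}\,dx\,dv\,ds' .
\]
Replacing $F(t+s')f(t+s')$ by $F(t)f_0$ causes an error of at most $C_T(\Delta+\varepsilon^2)$. Write $F(t)=\partial_x\Pi$, with $\Pi$ periodic and $|\Pi|\le C\varepsilon$. Then
\[
\iint F(t)f_0\,\partial_vw_s=\iint m\,(D\Pi)\,w_s=-\frac d{ds}\iint m\Pi\,w_s .
\]
It follows that
\[
\Big|Z(t+s)-\iint(f(t)-f_0)\,w_s-\iint m\Pi\,(w_s-w)\Big|\le C_T(\Delta+\varepsilon^2).
\]
Multiply the expression inside the modulus by $e^{is}$ and average over $[0,T]$. Put $w^T=T^{-1}\int_0^Te^{is}w_s\,ds$, and use \eqref{Z}. We obtain
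\[
|Z(t)|\le\Big|\iint\big(f(t)-f_0+m\Pi\big)\,w^T\Big|+C_T(\Delta+\varepsilon^2).
\]
Now $m=f_0/\Theta$, and $|f-f_0|\le2\sqrt{f_0}\,|\sqrt f-\sqrt{f_0}|+(\sqrt f-\sqrt{f_0})^2$. By \eqref{lyap},
\[
|Z(t)|\le C\varepsilon\,\|\sqrt{f_0}\,w^T\|_{L^2}+C_T(\Delta+\varepsilon^2),
\]
with $C$ independent of $T$. By \eqref{noeig} and the mean ergodic theorem, $\|\sqrt{f_0}\,w^T\|_{L^2}\to0$ as $T\to\infty$. We fix $T$ large and compare with the lower bound in \eqref{Z}. This gives $\Delta\ge c\varepsilon$ for $t\le c/\varepsilon$, if $c$ and $\varepsilon$ are small.
\end{proof}

\appendix
\section{Appendix}

We use the notation of Section~\ref{s5}. For $U\in\cU$ and $z\le z_1$ we have $\xi^2=\kappa^2z^2-2W$. Hence $\xi=\kappa z(1+O(z^{K-1}))$ and $dz=\gamma(1+\varpi(\xi))\,d\xi$, where
\[
|\varpi^{(j)}(\xi)|\le C\xi^{K-1-j}\quad(j\le2),\qquad \varpi(\xi)=0\quad\text{for }\xi\ge Cr_{n_0}.
\]
For $|\lambda|$ less than a small fixed $\lambda_\circ$ and $z\le z_1$, it follows that
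\begin{equation}\label{A1}
t(x,\lambda)=t_p(\lambda)-\gamma\log(\xi+v)+\gamma\int_\xi^\infty\frac{\varpi(\xi')\,d\xi'}{\sqrt{\xi'^2+\lambda}} .
\end{equation}
Here $t_p$ has bounded derivatives, and $t_p=t_0+O(\epsilon_0)$. Substitute $\xi=|\lambda|^{1/2}\cosh\varsigma$ for $\lambda<0$, and $\xi=|\lambda|^{1/2}\sinh\varsigma$ for $\lambda>0$. For $z\le z_1$ this gives
\begin{equation}\label{A2}
\tau-t=\gamma\int_0^{\varsigma}(1+\varpi)\,d\varsigma' .
\end{equation}
At fixed $\varsigma$, the operator $\lambda\partial_\lambda$ acts on functions of $\xi$ as $\frac12\xi\partial_\xi$.

\begin{lemma}\label{app}
Let $\epsilon_0$ be small and $n_0$ large. The following holds uniformly for $U\in\cU$.
\begin{enumerate}
\item[\rm(a)] On $I\setminus\{0\}$ we have $\tau-\tau_0=o(1)$, $-\lambda\tau'\simeq1$ and $|\lambda^2\tau''|\le C$. The zeros of $\cs\tau$ in $I$ are the points $\lambda_n$, $n\ge2$, with $\tau(\lambda_n)=n\pi/2$. They satisfy $(-1)^n\lambda_n\simeq r_n^2$, and $|\lambda_n|=r_n^2(1+o(1))$ for $n\ge n_0/2$.
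\item[\rm(b)] If $|\lambda|\le\xi^2/2$, then $|\partial_\lambda^jt|\le C_j\xi^{-2j}$ for $j\ge1$, and $|\partial_\lambda^j(\sin t/v)|\le C_j\xi^{-1-2j}$ for $j\ge0$. For $\lambda\le\lambda_*$, the time spent in $\{\xi^2\le8|\lambda|\}$, or in any set $\{r\le\xi\le2r\}$, is bounded. Consequently $\int_t^\tau z(t')^j\,dt'\le C_jz(t)^j$ for $j>0$.
\item[\rm(c)] Let $l\in\{0,1,2\}$, and suppose that $|\psi^{(i)}|\le z^{K-i}$ for $i\le l$. Then the polynomial
\[
T_\psi(\lambda)=\sum_{j=0}^d\frac{\lambda^j}{j!}\int_0^L\psi\;\partial_\lambda^j\frac{\sin t}{v}\Big|_{\lambda=0}\,dx
\]
has bounded coefficients, and $|\partial_\lambda^i(S_\psi-T_\psi)|\le C|\lambda|^{K/2-i}$ on $I\setminus\{0\}$ for $i\le l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $|\lambda|\le\lambda_\circ$, \eqref{A1} at the end of the orbit reads
\[
\tau=t_p(\lambda)-\tfrac\gamma2\log|\lambda|+\gamma\int_0^\infty\varpi\,d\varsigma .
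\]
The last term is $O(r_{n_0}^{K-1})$, and so are its first two derivatives with respect to $\log|\lambda|$. On the rest of $I$ we have $\tau-\tau_0=o(1)$ in $C^2$, and $\tau_0'$ does not vanish. This gives the bounds on $\tau$. On the trapped side of $I$, $\tau$ increases from a value in $(\pi/2,\pi)$ to infinity. On the free side it decreases from infinity to a value below $1$. The statements on $\lambda_n$ follow from this and from the definition of $r_n$.

(b) The function $\xi$ decreases along the orbit. So if $|\lambda|\le\xi^2/2$ at $x$, then $v\simeq\xi\simeq z$ on all of $[0,x]$. Differentiating $t=\int_0^x(\xi^2+\lambda)^{-1/2}dx'$ gives the bounds on the derivatives. The bounds on the times follow from \eqref{A2}, and the last estimate follows by a dyadic decomposition.

(c) The integrals in $T_\psi$ converge by (b), since $K>2d$. Fix $\bar\lambda\neq0$ and let $\lambda$ be close to it. With a smooth cutoff write $\psi=\psi_1+\psi_2$, where $\psi_1$ is supported in $\xi^2\ge4|\bar\lambda|$ and $\psi_2$ in $\xi^2\le8|\bar\lambda|$. Taylor's formula and (b) give
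\[
|\partial_\lambda^i(S_{\psi_1}-T_{\psi_1})|\le C|\lambda|^{d+1-i}\int_{|\lambda|^{1/2}}^\infty\xi^{K-2d-3}\,d\xi\le C|\lambda|^{K/2-i}.
\]
The $j$th coefficient of $T_{\psi_2}$ is $O(|\lambda|^{K/2-j})$, so it remains to estimate $S_{\psi_2}$.

For small $|\lambda|$, \eqref{A2} gives
\[
S_{\psi_2}=\gamma\int\psi_2\,\sin\Big(\tau-\gamma\int_0^\varsigma(1+\varpi)\,d\varsigma'\Big)(1+\varpi)\,d\varsigma,
\]
where $\varsigma$ ranges over a bounded interval. We have $\psi_2=O(|\lambda|^{K/2})$. By (a) and the hypothesis on $\psi$, applying $\lambda\partial_\lambda$ up to $l$ times preserves this bound for the integrand. When $|\lambda|$ is bounded below, we use \eqref{angle} for $\lambda<0$ and the smoothness of $\sin t/v$ for $\lambda>0$.
\end{proof}

\end{document}
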